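# A short proof that planar convex bodies with at most one interior lattice point have lattice width at most 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averkov, Codenotti, Freyer and Huang proved that a planar convex body with at most one interior lattice point has lattice width at most 3, and that three times the standard triangle is the only extremal body up to unimodular equivalence. We give a short, self-contained proof of both statements. It uses no classification of lattice polygons or maximal bodies, no calculus and no computer algebra.

## 1. Introduction

A *convex body* is a non-empty compact convex set $K\subset\mathbb R^2$. For a linear form $f$, put $w_K(f)=\max_K f-\min_K f$. The *lattice width* of $K$ is
$$w(K)=\inf\{w_K(mx+ny):(m,n)\in\mathbb Z^2\setminus\{0\}\}.$$
We write $K\cong K'$ if $K'$ is the image of $K$ under a *unimodular map* $z\mapsto Uz+v$, where $U\in\mathrm{GL}_2(\mathbb Z)$ and $v\in\mathbb Z^2$. Let $\Delta=\operatorname{conv}\{(0,0),(1,0),(0,1)\}$.

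> **Theorem** (Averkov, Codenotti, Freyer, Huang [1, Theorem 1.1]). If a convex body $K\subset\mathbb R^2$ has at most one interior lattice point, then $w(K)\le 3$. Equality holds if and only if $K\cong3\Delta$.

**Previous work.** For bodies with no interior lattice point, Hurkens [6] proved the sharp bound $1+2/\sqrt3$. For one interior lattice point, the bound $10/3$ follows from work of Codenotti, Hall and Hofscheier [4]. The sharp result is due to [1], and I know of no other proof of it.

The proof in [1] uses Hurkens' theorem, passes to an inclusion-maximal body, and considers the lattice polygon spanned by the lattice points in the relative interiors of its edges. The classification of lattice polygons with at most one interior lattice point [7] then leads to eight separate optimization problems, several with subcases. The last is solved with Lagrange multipliers and a computer calculation of an elimination ideal.

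**What is new.** The contribution of this note is a new proof of the full theorem, including the equality case and bodies with no interior lattice point. Instead of enlarging the body, we shrink it. There are three steps.

1. In suitable coordinates, a body of lattice width at least 3 contains a body that is inscribed in a $3\times3$ square and has both diagonal widths at least 3 (Section 2).
2. Either the smaller body is equivalent to $3\Delta$, or it has an interior lattice point in the open central unit square (Section 3).
3. The second alternative is impossible. We see this from the four points where the body touches the square (Section 4).

Steps 1 and 2 adapt known ideas. Step 1 is a continuous analogue of a lemma of Cools and Lemmens [5, Lemma 2.3], and passing to a smaller body of the same width is the theme of Codenotti and Freyer [3]. Step 2 is a version, with equality case, of a chord-length estimate of Bohnert [2, Section 2], who also uses the two supporting lines at the ends of a chord. Step 3 is the main new argument. Its device of adding estimates for opposite sides of the body also appears in the hexagon, pentagon and cross-polygon cases of [1]. No result from these papers is used below.

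We use one standard fact repeatedly: if a line meets $\operatorname{int}K$, then every point of its intersection with $K$, other than the two endpoints, lies in $\operatorname{int}K$.

## 2. Shrinking into a square

Say that a convex body $K$ with non-empty interior is in *square position* if
$$w_K(x)=w_K(y)=3,\qquad w_K(x+y)\ge3,\qquad w_K(x-y)\ge3 .$$
The function $k\mapsto w_K(x+ky)$ is convex, equals 3 at $k=0$, and is at least 3 at $k=\pm1$. The same holds with $x$ and $y$ exchanged. So square position implies
$$w_K(x+ky)\ge3\quad\text{and}\quad w_K(y+kx)\ge 3\qquad\text{for all }k\in\mathbb Z. \tag{1}$$

**Lemma 1.** *If $w(K)\ge3$, then some unimodular image of $K$ contains a body in square position.*

*Proof.* Points and segments have lattice width 0, by Dirichlet's approximation theorem, so $K$ has interior points. Hence $w_K$ is a norm, and $w(K)$ is attained by a primitive integer form. After shrinking $K$ homothetically and changing the lattice basis, we may assume $w(K)=w_K(x)=3$.

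Let $S$ be a segment joining a leftmost point of $K$ to a rightmost one, with direction vector $(3,\eta)$. For $0\le s\le1$ put $K_s=(1-s)K+sS\subseteq K$. Then
$$w_{K_s}=(1-s)\,w_K+s\,w_S ,$$
so $w_{K_s}(x)=3$ for all $s$.

We have $w_S(y+kx)=|\eta+3k|<3$ for exactly one or two integers $k$. For all other integers $k$, the width $w_{K_s}(y+kx)$ is at least 3 for every $s$. Take the least $s$ at which one of the exceptional widths, say $w_{K_s}(y+k_0x)$, equals 3. Then $s<1$, so $K_s$ has interior points, and $w_{K_s}(y+kx)\ge3$ for all $k\in\mathbb Z$. Thus $K_s$ is in square position in the coordinates $(x,\,y+k_0x)$. ∎

## 3. Locating the interior lattice point

Let $K$ be in square position. A *central row* is a line $y=j$, with $j\in\mathbb Z$, at distance at least 1 from both horizontal supporting lines of $K$ and lying between them. *Central columns* are defined in the same way.

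**Lemma 2.** *Let $K$ be in square position and have at most one interior lattice point. If some central row or column contains no interior lattice point of $K$, then $K\cong3\Delta$.*

*Proof.* By symmetry and a lattice translation, assume that the line is $y=0$ and that it meets $K$ within $0\le x\le1$. The range of $y$ on $K$ is $[-c',c]$, where $c+c'=3$ and $c,c'\ge1$. Take supporting lines at the two ends of the chord, and move them outwards until they pass through $(0,0)$ and $(1,0)$. This gives real numbers $\sigma,\delta$ with
$$K\subseteq Z:=\{(x,y): -c'\le y\le c,\ \ \sigma y\le x\le 1+(\sigma+\delta)y\}.$$
At each height $y\in[-c',c]$, the trapezoid $Z$ has a horizontal chord of length $1+\delta y\ge0$. Taking $y=\pm1$ gives $|\delta|\le1$. Also $|c-c'|\le1$. Hence the lengths $p,p'$ of the two bases of $Z$ satisfy
$$p+p'=2+\delta(c-c')\le3 .$$

The heights of the bases differ by 3. So for some $k\in\mathbb Z$, the values of $x+ky$ at their midpoints differ by at most $3/2$. By (1),
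$$3\le w_Z(x+ky)\le\max\Big\{p,\ p',\ \frac{p+p'}2+\frac32\Big\}.$$
This forces $p+p'=3$, that is, $\delta(c-c')=1$. After reflecting in the $x$-axis if necessary, $\delta=1$, $c=2$ and $c'=1$. So $Z$ is the triangle with vertices
$$V_0=(-\sigma,-1),\qquad V_1=(2\sigma,2),\qquad V_2=(2\sigma+3,2).$$

The body $K$ contains $V_0$, the only point of $Z$ at height $-1$. Now let $k$ be an integer with $\theta:=k-\sigma\in[0,1]$. The form $x-ky$ takes the values $-2\theta\le\theta\le3-2\theta$ at $V_1,V_0,V_2$, respectively. By (1), it attains both extreme values on $K$. Choosing $k$ with $0<\theta\le1$ gives $V_1\in K$, and choosing $k$ with $0\le\theta<1$ gives $V_2\in K$. Hence $K=Z$.

The line $y=1$ meets $\operatorname{int}K$ in the interval $\sigma<x<\sigma+2$. This interval contains two integers unless $\sigma\in\mathbb Z$. So $\sigma\in\mathbb Z$, and a shear gives $K\cong\operatorname{conv}\{(0,-1),(0,2),(3,2)\}\cong3\Delta$. ∎

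## 4. The four contact points

**Proposition 3.** *Let $K$ be in square position, with bounding square $[-a',a]\times[-c',c]$, where*
$$a+a'=c+c'=3,\qquad 1<a,a',c,c'<2. \tag{2}$$
*Then $\operatorname{int}K\cap\mathbb Z^2\ne\{(0,0)\}$.*

Throughout this section, suppose to the contrary that the origin is the only interior lattice point of $K$. Then:

> $(*)$ $K$ meets each coordinate axis within the interval $[-1,1]$.

Choose points of $K$, not necessarily distinct, on the right, top, left and bottom sides of the square:
$$R=(a,r),\qquad T=(t,c),\qquad L=(-a',\ell),\qquad B=(b,-c').$$
Our assumptions are invariant under the following maps, which change the parameters as shown.

| image of $(x,y)$ | new $(a,a',c,c')$ | new $(r,t,\ell,b)$ |
|---|---|---|
| $(y,x)$ | $(c,c',a,a')$ | $(t,r,b,\ell)$ |
| $(x,-y)$ | $(a,a',c',c)$ | $(-r,b,-\ell,t)$ |
| $(-x,y)$ | $(a',a,c,c')$ | $(\ell,-t,r,-b)$ |
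| $(-x,-y)$ | $(a',a,c',c)$ | $(-\ell,-b,-r,-t)$ |

We first draw two consequences from $(*)$.

**Lemma 4.** *If $t,\ell\ge0$, then $2\ell<c'$ and $2a+b>3$. If also $r\ge0$, then $2r>c'$.*

*Proof.* The segment $LT$ crosses the $y$-axis at height $(t\ell+a'c)/(t+a')\le1$. Thus
$$t(1-\ell)\ge a'(c-1)>0 .$$
Since $0\le t<2<2a'$, we get $1-\ell>(c-1)/2$, that is, $2\ell<c'$.

The segment $LB$ crosses the $x$-axis at $(b\ell-a'c')/(\ell+c')\ge-1$. Thus
$$\ell(1+b)\ge c'(a'-1)>0 .$$
Since $0\le2\ell<c'$, we get $1+b>2(a'-1)$, that is, $2a+b>3$.

If $r\ge0$, the segment $BR$ crosses the $x$-axis at $(br+ac')/(r+c')\le1$. Thus
$$r(1-b)\ge c'(a-1)>0 .$$
Since $1-b<2(a-1)$, we get $2r>c'$. ∎

**Lemma 5.** *If $r,t\le0$, then $2(x+y)\le a'+c'$ on $K$. If equality holds at some point of $K$, then $K$ contains $(1,0)$, $(0,1)$ and $(a,-c')$.*

*Proof.* Let $P=(x,y)\in K$. Suppose first that $x\le0$. The segment $PR$ crosses the $y$-axis at height $(ay-rx)/(a-x)\le1$, so
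$$a(y-1)\le -x(1-r)\le-x(1+c').$$
Using (2) and $y<2$, we obtain
$$(1+c')(x+y-1)\le(1+c'-a)(y-1)=(a'+c'-2)(y-1)<a'+c'-2 .$$
As $1+c'>2$ and $a'+c'-2>0$, this gives $2(x+y)<a'+c'$. The case $y\le0$ is symmetric.

Now suppose that $x,y>0$. The segment $PR$ crosses the $x$-axis at $(ay-rx)/(y-r)\le1$, so $0<(a-1)y\le-r(1-x)$. In particular $x<1$. Applying the same argument to $PT$, we have
$$(a-1)y\le-r(1-x)\le c'(1-x),\qquad (c-1)x\le-t(1-y)\le a'(1-y).$$
Adding these gives $2(x+y)\le a'+c'$. Equality forces $r=-c'$, and forces the two crossing points to be $(1,0)$ and $(0,1)$. ∎

*Proof of Proposition 3.* If $\ell r<0$ and $tb<0$, reflect so that $r<0<\ell$. This gives Case 1 or Case 2 below. Otherwise, exchange the coordinates if necessary so that $\ell r\ge0$, and then reflect so that $\ell,r,t\ge0$. This gives Case 3.

**Case 1: $r<0<\ell$ and $b<0<t$.** Lemma 4 gives $2a>3-b>3$. Applied to $-K$, it gives $2a'>3$. This contradicts $a+a'=3$.

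**Case 2: $r<0<\ell$ and $t<0<b$.** Lemma 5, applied to $K$ and to $-K$, gives
$$3\le w_K(x+y)\le\frac{a'+c'}2+\frac{a+c}2=3 .$$
So equality holds in both applications, and $K$ contains $(1,0)$, $(0,-1)$ and $(a,-c')$. Since $a,c'>1$, the triangle with these vertices has $(1,-1)$ in its interior, a contradiction.

**Case 3: $\ell,r,t\ge0$.** First we show that $t>b$. This is clear if $b<0$. If $b\ge0$, then Lemma 4 with the coordinates exchanged gives $2b<a'<2t$.

By Lemma 4 we now have $2a+t>2a+b>3$ and $2r+c>3$. By (2) we have $2r-c'<3$. So the points $(2R+T)/3$ and $(2R+B)/3$ of $K$ both have $x>1$, and they lie on opposite sides of the line $y=1$. Hence $K$ contains a point $(x_0,1)$ with $x_0>1$. The line $y=1$ meets $\operatorname{int}K$, and $(1,1)\notin\operatorname{int}K$, so
$$K\cap\{y=1\}\subseteq\{x\ge1\}. \tag{3}$$

If $b\ge0$, the same argument with the coordinates exchanged gives a point $(1,y_0)\in K$ with $y_0>1$. The segment from the origin to this point violates (3). Therefore $b<0$.

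Put $d=\max_K(x-y)$. We claim that
$$2d\le a'+c,\qquad 2a'<c+d,\qquad 2c<d+a'. \tag{4}$$
Adding these three inequalities gives a contradiction, so it remains to prove them.

The first is Lemma 5 for the image of $K$ under $(x,y)\mapsto(x,-y)$. The lemma applies because $r\ge0$ and $b<0$.

The second follows by evaluating $x-y$ at $B$:
$$d\ge b+c'>3-2a+c'=2a'-c .$$

For the third, we show that every $P=(x,y)\in K$ satisfies
$$y-x\le(2-c)(1+a'). \tag{5}$$
If $y\ge1$, apply (3) to the segment from the origin to $P$. This gives $y-x\le0$, and (5) follows. If $y<1$, the segment $PT$ crosses the line $y=1$ at abscissa $\big((c-1)x+(1-y)t\big)/(c-y)$, which is at least 1 by (3). Since $t<2$, this gives
$$(c-1)(1-x)\le(t-1)(1-y)<1-y .$$
Hence $y-x<(2-c)(1-x)\le(2-c)(1+a')$, which proves (5).

Finally, $w_K(x-y)\ge3$ and (5) give
$$3-d\le(2-c)(1+a')=3+a'-2c-(c-1)(a'-1)<3+a'-2c .$$
This is the third inequality in (4). ∎

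## 5. Proof of the Theorem

The triangle $3\Delta$ has exactly one interior lattice point. The values of a non-zero integer form at its vertices are multiples of 3 and are not all equal. Since $w_{3\Delta}(x)=3$, we get $w(3\Delta)=3$.

It remains to show that if $K$ has at most one interior lattice point and $w(K)\ge3$, then $K\cong3\Delta$. By Lemma 1, we may assume that $K$ contains a body $Q$ in square position. Then $Q$ also has at most one interior lattice point.

Suppose that $Q\not\cong3\Delta$. By Lemma 2, every central row and every central column of $Q$ contains an interior lattice point of $Q$. The heights of the central rows are the integers in
$$\big[\min\nolimits_Q y+1,\ \max\nolimits_Q y-1\big],$$
a closed interval of length 1. So there is at least one central row. There cannot be two, so its height lies strictly inside this interval. The same holds for columns. Thus $Q$ has exactly one interior lattice point, and it is the intersection of the central row and the central column. Moving this point to the origin gives (2), which contradicts Proposition 3.

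Hence $Q\cong3\Delta$. If $K\ne Q$, then $K$ has a point strictly beyond the line of some edge of $Q$. The relative interior of that edge then lies in $\operatorname{int}K$. It contains two lattice points, which is impossible. So $K=Q\cong3\Delta$. ∎

## References

1. G. Averkov, G. Codenotti, A. Freyer, K. Huang, *Exact flatness constant for one-point convex bodies and the discrete isominwidth problem: the planar case*, arXiv:2604.27260 (2026).
2. M. Bohnert, *Area bounds for planar convex bodies containing a fixed number of interior integral points*, arXiv:2305.11485.
3. G. Codenotti, A. Freyer, *Lattice reduced and complete convex bodies*, J. London Math. Soc. (2024), doi:10.1112/jlms.12982; arXiv:2307.09429.
4. G. Codenotti, T. Hall, J. Hofscheier, *Generalised flatness constants: a framework applied in dimension 2*, arXiv:2110.02770.
5. F. Cools, A. Lemmens, *Minimal polygons with fixed lattice width*, arXiv:1702.01131.
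6. C. A. J. Hurkens, *Blowing up convex sets in the plane*, Linear Algebra Appl. 134 (1990), 121–128.
7. S. Rabinowitz, *A census of convex lattice polygons with at most one interior lattice point*, Ars Combin. 28 (1989), 83–96.
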